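\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\ee}{\varepsilon}
\newcommand{\N}{{\mathbb N}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\cV}{{\mathcal V}}
\newcommand{\conv}{{\mathrm{conv}}\,}
\newcommand{\lin}{{\mathrm{lin}}\,}
\newcommand{\di}{\diamondsuit}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{prob}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}

\begin{document}

\title{Klain's theorem for infinite sets of subspaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Klain's theorem, as extended by Bianchi, Gardner, and Gronchi, says that successive symmetrals converge when the subspaces used belong to a finite set $\cF$. Here finiteness is replaced by necessary and sufficient conditions. For Steiner and Schwarz symmetrization and an arbitrary set $\cF$, the theorem is shown to hold for all compact sets if and only if it holds for ellipsoids. In $\R^2$ and $\R^3$ the sets $\cF$ with this property are determined explicitly. For all the standard symmetrizations, Blaschke symmetrization included, convergence is proved whenever the distances of the subspaces from a finite set are square summable, and this rate is shown to be optimal. The parts of four problems of Bianchi, Gardner, and Gronchi that remained open are settled.
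\end{abstract}

\maketitle

\section{Introduction}

Steiner symmetrization owes its place in geometry to the fact that, repeated in well-chosen directions, it turns a convex body into a ball. With badly chosen directions there may be no limit at all. A thin body can be made to spin forever, as was observed in \cite{BKLYZ} and \cite{BF}. Klain \cite[Theorem~5.1]{Kla12} found a simple hypothesis that rules this out. If all the hyperplanes used belong to a finite set $\cF$, then the successive Steiner symmetrals of a compact convex set converge, whatever the order, and the limit is symmetric in every hyperplane used infinitely often.

Bianchi, Burchard, Gronchi, and Vol\v{c}i\v{c} \cite{BBGV} proved Klain's theorem for compact sets. Bianchi, Gardner, and Gronchi \cite[Theorems~5.6, 5.7, 5.11, and~7.1]{BGG} established it, for subspaces of any dimension $i$, for fiber, Minkowski, Schwarz, and Minkowski-Blaschke symmetrization and for a class of continuous processes defined by axioms. Ulivelli added Minkowski symmetrization of compact sets in \cite{U1}, and his \cite[Theorem~1.4]{U2} removes the continuity assumption. In all these results $\cF$ is finite. For an arbitrary sequence of subspaces, Ulivelli \cite{U3} has recently shown that the Steiner, fiber, or Minkowski symmetrals of a compact convex set converge after suitable rotations. That leaves the question of when the symmetrals themselves converge, and in particular of which sets $\cF$ can replace the finite ones in Klain's theorem.

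Our main result, Theorem~\ref{main}, shows that this is decided by ellipsoids. Let $\cF$ be any set of $i$-dimensional subspaces of $\R^n$. Then \emph{the successive Steiner or Schwarz symmetrals of every compact set converge along every sequence from $\cF$ if and only if the same is true of every origin-symmetric ellipsoid}. Equivalently, certain products of linear maps on the space of symmetric $n\times n$ matrices converge. The same criterion applies to Minkowski-Blaschke symmetrization of convex sets, and to Minkowski and fiber symmetrization of convex sets when $i=1$ or $i=n-1$. Example~\ref{ex8} shows that the last restriction cannot be dropped.

For $n\le 3$ the criterion is made explicit in Theorem~\ref{low}. \emph{Klain's theorem holds for a set of lines in $\R^2$ if and only if the set is nowhere dense. It holds for a set of planes in $\R^3$ if and only if both this set and the set of lines in which two of its members meet have totally disconnected closures.} Size is therefore not the issue. Some uncountable sets of planes qualify, while some sets forming a single, arbitrarily fast convergent sequence do not. We have no equally explicit description for $n\ge4$, and Example~\ref{ex4} shows that in $\R^4$ none can be given in terms of intersections and topology alone.

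For individual sequences $(H_m)$ there is a sharp metric condition, valid for all $n$ and $i$. By Theorem~\ref{l2}, \emph{the conclusion of Klain's theorem holds whenever $\sum_m d(H_m,\cF)^2<\infty$ for some finite set $\cF$}. This covers all the processes mentioned so far, as well as the inner rotational, outer rotational, and Blaschke symmetrizations. By Theorem~\ref{sharp}, no weaker bound on the distances suffices, apart from one exceptional case that we also treat. Ulivelli \cite{U2} asked whether a convergent sequence of hyperplanes always produces convergent symmetrals. It follows that the answer is positive for $n=2$ and negative for $n\ge3$.

Four problems are posed in \cite[Section~8]{BGG}. Theorem~\ref{l2} answers Problem~8.4, on Blaschke symmetrization, affirmatively. Section~\ref{counter} gives negative answers to Problem~8.2 and to the parts of Problems~8.1 and~8.3 not covered by \cite{U1,U2}.

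The method is to regard Minkowski symmetrization as an orthogonal projection on spaces of polynomials, as in Klartag's work \cite{Kla04}, and to transfer convergence from there to other processes, as in \cite{CD,U2}. The main new step is to show that if a polynomial of any degree can be moved by these projections without loss of norm, then so can a quadratic form.

\section{Preliminaries}\label{prelim}

Throughout, $n\ge2$ and $1\le i\le n-1$. The origin, unit ball, and unit sphere of $\R^n$ are $o$, $B^n$, and $S^{n-1}$. We write ${\mathcal C}^n$, $\cK^n$, and $\cK^n_n$ for the nonempty compact sets, the nonempty compact convex sets, and the convex bodies, all with the Hausdorff metric. The support function of $K$ is $h_K$, and $V_k$ denotes $k$-dimensional volume. Standard facts about convex sets can be found in \cite{Sch}. For a subspace $H$, $P_H$ is the orthogonal projection on $H$ and $R_H=2P_H-I$ is the reflection in $H$. The Grassmannian $\cG(n,i)$ carries the metric $d(H,H')=\|P_H-P_{H'}\|$, where operators have the operator norm.

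A \emph{continuum} is a compact connected metric space with more than one point. Every neighborhood of a point of a continuum contains a subcontinuum. In a metric space, a finite union of compact totally disconnected sets is totally disconnected.

We shall often have finite sequences $(x_0,\dots,x_N)$ in a compact metric space, depending on a parameter $\nu\in\N$, in which the largest distance between consecutive terms tends to zero as $\nu\to\infty$. Along a subsequence of the $\nu$, the sets $\{x_0,\dots,x_N\}$ converge to a compact connected set $C$, which we call their \emph{trace}. Suppose that $\rho$ is a continuous function, $x\in C$, and $\rho(x)=0<r<\max_C\rho$. Pick terms tending to $x$, and around each take the maximal block of consecutive terms on which $\rho\le r$. These blocks have a trace $C'\subset C\cap\{\rho\le r\}$ containing both $x$ and a point where $\rho=r$. We call this \emph{localizing at $x$}. Unless stated otherwise, $\rho$ is the distance from $x$ and $r$ is small.

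In the rest of this section, \emph{projection} means orthogonal projection in a finite-dimensional Euclidean space. If $v_j=Q_jv_{j-1}$ for projections $Q_j$, then
\begin{equation}\label{pyth}
\sum_{j=1}^N\|v_j-v_{j-1}\|^2=\|v_0\|^2-\|v_N\|^2.
\end{equation}
A sequence $(Q_m)$ of projections is \emph{stable} if $Q_m\cdots Q_l$ converges as $m\to\infty$ for each $l$. The following theorem is due to Pr\'ager \cite{Pra}; see also \cite{AA}.

\begin{prop}\label{prager}
A sequence of projections taking finitely many values is stable. If each value occurs infinitely often, the products converge to the projection on the intersection of the ranges.
\end{prop}

\begin{lem}\label{pert}
Let $(Q_m)$ be stable.

\noindent{\rm(i)} If $\sum_m\|v_m-Q_mv_{m-1}\|<\infty$, then $(v_m)$ converges.

\noindent{\rm(ii)} If $Q_m'$ are projections with $\sum_m\|Q_m-Q'_m\|^2<\infty$, then $(Q'_m)$ is stable.
\end{lem}

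\begin{proof}
(i) For $m>l$, $v_m$ lies within $\sum_{j>l}\|v_j-Q_jv_{j-1}\|$ of $Q_m\cdots Q_{l+1}v_l$, which converges as $m\to\infty$. Hence $(v_m)$ is a Cauchy sequence.

(ii) For unit vectors $x,y$ and $l\le j\le m$, let $x_j=Q_{j-1}\cdots Q_lx$ and $y_j=Q'_{j+1}\cdots Q'_my$. Then
$$(Q_m\cdots Q_l-Q'_m\cdots Q'_l)x\cdot y=\sum_{j=l}^m(Q_j-Q'_j)x_j\cdot y_j.$$
Since $Q-Q'=(Q-Q')(I-Q)+(I-Q')(Q-Q')$, the $j$th term is at most
$$\|Q_j-Q_j'\|\left(\|(I-Q_j)x_j\|+\|(I-Q'_j)y_j\|\right).$$
The Cauchy-Schwarz inequality and \eqref{pyth} give
$$\|Q_m\cdots Q_l-Q'_m\cdots Q'_l\|\le2\Big(\sum_{j\ge l}\|Q_j-Q'_j\|^2\Big)^{1/2}.$$
Thus for $p<l$, $Q'_m\cdots Q'_p$ stays within this distance of the convergent sequence $Q_m\cdots Q_lQ'_{l-1}\cdots Q'_p$. As $l$ is arbitrary, it is a Cauchy sequence.
\end{proof}

Given a set ${\mathcal Q}$ of projections, let $\Sigma$ be the closure of the set of finite products of its members. This is a compact semigroup of contractions, closed under adjoints. We say that $v$ \emph{drifts} to $w$ if $w\in\Sigma v$, $\|w\|=\|v\|$, and $w\ne v$.

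\begin{lem}\label{drift}
Every sequence from ${\mathcal Q}$ is stable if and only if no vector drifts.
\end{lem}

\begin{proof}
If $(Q_m\cdots Q_lx)$ has two distinct accumulation points, they have equal norms and each drifts to the other. Conversely, let $v$ drift to $w=Tv$, where $T\in\Sigma$. Then $T^*w\cdot v=\|v\|^2$ and $\|T^*w\|\le\|v\|$, so $T^*w=v$. Concatenate finite products approximating $T,T^*,T,T^*,\dots$, with errors whose sum is less than $\|v-w\|/(3\|v\|)$. The images of $v$ do not converge.
\end{proof}

Drift will usually be produced as follows.
\begin{itemize}
\item[$(*)$] Let $x\neq y$ be unit vectors. Suppose that there are chains of unit vectors $x=x_0,\dots,x_N=y$, with $\sum_j\|x_j-x_{j-1}\|^2$ arbitrarily small, such that $(x_{j-1}\cdot x_j)x_j\in\Sigma x_{j-1}$ for each $j$. Then $x$ drifts to $y$.
\end{itemize}
This holds because $x_{j-1}\cdot x_j=1-\|x_j-x_{j-1}\|^2/2$. Fine partitions of a smooth arc have arbitrarily small sums of this kind.

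The next lemma concerns the usual parallel transport along a path of subspaces; cf.~\cite[Section~II.4.2]{Kato}.

\begin{lem}\label{transport}
Let $Q(t)$ be a $\lambda$-Lipschitz path of projections and let $T$ solve $T'=(Q'Q-QQ')T$, $T(0)=I$. Then $T(t)$ is orthogonal and maps the range of $Q(0)$ onto that of $Q(t)$. For $y$ in the range of $Q(0)$,
$$\|Q(t)T(s)y-T(t)y\|\le\lambda^2(t-s)^2\|y\|.$$
\end{lem}

\begin{proof}
The matrix $Q'Q-QQ'$ is skew, so $T$ is orthogonal. Almost everywhere we have $Q'=Q'Q+QQ'$ and $QQ'Q=0$, whence $(T^{-1}QT)'=0$. For $x(t)=T(t)y$ it follows that $x'=Q'x$ and $Qx'=o$. Therefore $Q(t)x(s)-x(t)=\int_t^s(Q(t)-Q(\tau))x'(\tau)\,d\tau$, which gives the estimate.
\end{proof}

\section{Symmetrization processes and stable sequences}\label{processes}

We consider two types of symmetry. For the \emph{reflection type}, let $G_H=\{I,R_H\}$. For the \emph{rotation type}, let $G_H$ be the group of all orthogonal maps fixing each point of $H$. The two coincide when $i=n-1$. A \emph{process} $\di$ of a given type, on ${\mathcal C}^n$, $\cK^n$, or $\cK^n_n$, assigns to each $H\in\cG(n,i)$ and each set $K$ in the class a $G_H$-invariant set $\di_HK$ in the class. For a sequence $(H_m)$ we write $\di_{l,m}K=\di_{H_m}\cdots\di_{H_l}K$.

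The group $O(n)$ acts on functions by $(gf)(x)=f(g^{-1}x)$. Let
$$A_Hf=\int_{G_H}gf\,dg,$$
with respect to Haar probability measure. For $K\in\cK^n$, $A_Hh_K$ is the support function of a set $N_HK$. This is the \emph{Minkowski symmetral} $M_HK=\frac12(K+R_HK)$ for the reflection type and the \emph{Minkowski-Blaschke symmetral} $\overline M_HK$ for the rotation type.

The \emph{Schwarz symmetral} $S_HK$, called the \emph{Steiner symmetral} if $i=n-1$, is obtained by replacing each nonempty section $K\cap(x+H^\perp)$, $x\in H$, by the closed ball in $x+H^\perp$ with center $x$ and the same measure. The \emph{fiber symmetral} is
\begin{equation}\label{fiber}
F_HK=\{(x+R_Hy)/2:x,y\in K,\ P_Hx=P_Hy\}.
\end{equation}
The sets $M_HK$, $S_HK$, and $F_HK$ are defined for all $K\in{\mathcal C}^n$. For the inner and outer rotational symmetrals $I_HK$ and $O_HK$ see \cite[Section~4]{BGG}. We need only that $K\subset rB^n$ implies $O_HK\subset rB^n$, and the inclusions \cite[Theorem~4.2]{BGG}
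\begin{equation}\label{incl}
F_HK\subset M_HK,\qquad I_HK\subset S_HK\subset\overline M_HK\subset O_HK\qquad(K\in\cK^n).
\end{equation}

The \emph{Blaschke symmetral} $B_HK$ of $K\in\cK^n_n$ is the convex body whose surface area measure is the mean of those of $K$ and $R_HK$, and whose centroid is the projection on $H$ of the centroid of $K$. (This is how we read the convention of \cite[Section~3]{BGG17}, under which $H$-symmetric bodies are to be left fixed. With any other choice of position, our results hold up to translation.)

We call the following processes \emph{admissible}.
\begin{itemize}
\item[(A)] Any process on $\cK^n$ or $\cK^n_n$, of either type, with $\di_HK\subset N_HK$ for all $H$ and $K$.
\item[(B)] Outer rotational symmetrization on $\cK^n$ (rotation type).
\item[(C)] Blaschke symmetrization on $\cK^n_n$ (reflection type).
\item[(D)] Minkowski symmetrization on ${\mathcal C}^n$ (reflection type).
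\item[(E)] Steiner and Schwarz symmetrization on ${\mathcal C}^n$ (rotation type).
\end{itemize}
A process in (A) that never decreases volume is \emph{regular}. On convex sets, the Steiner, Schwarz, fiber, Minkowski, and Minkowski-Blaschke symmetrizations are regular, and inner rotational symmetrization belongs to (A). A process on $\cK^n_n$ that is monotonic, invariant on $H$-symmetric sets, and invariant under translations orthogonal to $H$ of $H$-symmetric sets satisfies $F_HK\subset\di_HK\subset M_HK$, by \cite[Corollary~7.3]{BGG17}. So these processes, which include those of \cite[Theorem~5.7]{BGG}, are regular too.

Let $\cP_k$ be the space of homogeneous polynomials of degree $k$ on $\R^n$, with the inner product of $L^2(S^{n-1})$. Then $A_H$ is an orthogonal projection on $\cP_k$. On $\cP_1$, which we identify with $\R^n$, it equals $P_H$. A sequence $(H_m)$ is \emph{stable}, for the given type, if $(A_{H_m})$ is stable on every $\cP_k$.

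The next proposition shows that this agrees with the use of the word in \cite{U2}. For the axiomatic processes just mentioned, parts (i) and (ii) are essentially \cite[Theorem~1.4]{U2}, and the volume comparison in our proof is that of \cite{CD,U2}. Case (D) is due to Ulivelli \cite{U1}, and the use of parallel sets in (E) comes from \cite{BBGV}.

\begin{prop}\label{transfer}
Fix a type and a sequence $(H_m)$ in $\cG(n,i)$.

\noindent{\rm(i)} If $(H_m)$ is stable and $\di$ is admissible, then $\di_{1,m}K$ converges for each $K$ in the domain of $\di$. The limit is $G_U$-invariant for each accumulation point $U$ of $(H_m)$.

\noindent{\rm(ii)} If $\di$ is regular and $\di_{l,m}K$ converges for all $l$ and all $K\in\cK^n_n$, then $(H_m)$ is stable.

\noindent{\rm(iii)} If $\di$ is regular and $\di_{l,m}K$ converges for all $l$ and all $o$-symmetric ellipsoids $K$, then $(A_{H_m})$ is stable on $\cP_2$.
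\end{prop}

\begin{proof}
(i) Write $K_m=\di_{1,m}K$ and $A_m=A_{H_m}$. If $H_{m_j}\to U$, each element of $G_U$ is a limit of elements of $G_{H_{m_j}}$. So only convergence needs proof. By Lemma~\ref{pert}(i), linear functionals $\Lambda_m$ on $\cP_k$ converge if
\begin{equation}\label{summ}
\sum_m\|\Lambda_m-\Lambda_{m-1}\circ A_m\|<\infty.
\end{equation}
Except in case (C), all the $K_m$ clearly lie in one $o$-symmetric ball.

In cases (A) and (B), the functions $A_mh_{K_{m-1}}-h_{K_m}$ are all nonnegative or, by \eqref{incl}, all nonpositive. Since $A_m$ preserves integrals over $S^{n-1}$, the sum of their $L^1$ norms telescopes and is finite. Thus \eqref{summ} holds for $\Lambda_m(p)=\int_{S^{n-1}}h_{K_m}p$ and every $k$. Polynomials are dense in $C(S^{n-1})$, so $(K_m)$ has only one accumulation point.

In case (C), the centroids satisfy $c_m=P_{H_m}c_{m-1}$ and hence converge. If $\Lambda_m(p)$ is the integral of $p$ against the surface area measure of $K_m$, then $\Lambda_m=\Lambda_{m-1}\circ A_m$, so these measures converge weakly. By Cauchy's projection formula, $\min_uV_{n-1}(P_{u^\perp}K_m)$ does not decrease with $m$. The surface areas are constant, so the volumes are bounded. If $K_m$ has a chord of length $\ell$ parallel to $u$, then $\ell\,V_{n-1}(P_{u^\perp}K_m)\le nV_n(K_m)$. Hence $(K_m)$ is bounded, and the lower bound on projections shows that its accumulation points are convex bodies. They have the same surface area measure and centroid, so they coincide.

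In case (D), $K_m$ is a Minkowski average of $2^m$ congruent copies of $K$. By the Shapley-Folkman-Starr theorem \cite[Section~3.1]{Sch}, its distance from $\conv K_m=M_{1,m}(\conv K)$ tends to zero, and case (A) applies.

For case (E), let $J(E)=\int_E\|z\|^2dz$. We claim that for compact $E$ in a fixed ball and $p\in\cP_k$ with $\|p\|\le1$,
\begin{equation}\label{moment}
\Big|\int_EA_Hp-\int_{S_HE}p\Big|\le c\,(J(E)-J(S_HE)),
\end{equation}
where $c$ is independent of $E$, $H$, and $p$. We may replace $p$ by $A_Hp$ in the second integral. For $x\in H$ and $y\in H^\perp$ we have $A_Hp(x+y)=q(x,\|y\|^2)$, where $q$ is a polynomial whose derivative in the last variable is bounded on the relevant range by such a constant $c$. Let $r_x$ be the radius of the section of $S_HE$ at $x$. On $x+H^\perp$, the function $\chi=1_E-1_{S_HE}$ has integral zero and satisfies $(\|y\|^2-r_x^2)\chi\ge0$. Therefore
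\begin{align*}
\Big|\int q(x,\|y\|^2)\chi\,dy\Big|&=\Big|\int\big(q(x,\|y\|^2)-q(x,r_x^2)\big)\chi\,dy\Big|\\
&\le c\int(\|y\|^2-r_x^2)\chi\,dy=c\int\|x+y\|^2\chi\,dy,
\end{align*}
and integration in $x$ gives \eqref{moment}.

Now let $\delta>0$ and $E_m=K_m+\delta B^n$. Then $E_m\subset S_{H_m}E_{m-1}$, a standard consequence of the Brunn-Minkowski inequality (see the proof of \cite[Theorem~7.1]{BGG}). With $\Lambda_m(p)=\int_{E_m}p$, this and \eqref{moment} yield
$$\|\Lambda_m-\Lambda_{m-1}\circ A_m\|\le c\,(J(E_{m-1})-J(E_m))+c'(V_n(E_{m-1})-V_n(E_m)),$$
so \eqref{summ} holds. Let $L$ and $L'$ be accumulation points of $(K_m)$. For all but countably many $\delta$, the points at distance exactly $\delta$ from $L$ or from $L'$ form a null set. For such $\delta$, dominated convergence shows that $L+\delta B^n$ and $L'+\delta B^n$ have the same moments, so they agree almost everywhere. Each is the closure of its interior, so they are equal. Letting $\delta\to0$ gives $L=L'$.

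(ii), (iii) Fix $l$ and let $f_m=A_m\cdots A_lf$. For (ii), take $f\in\cP_k$ so small that $1+f$ is, on $S^{n-1}$, the support function of a convex body, and let $L_m$ have support function $1+f_m$. For (iii), take $f\in\cP_2$ positive definite and let $L_m$ be the ellipsoid with support function $\sqrt{f_m}$. It suffices to show that $(L_m)$ converges.

In both cases $(L_m)$ is bounded and $N_{H_m}L_{m-1}\subset L_m$; in (iii) this is Jensen's inequality. Since $N_H$ is monotonic, induction gives $\di_{p+1,m}L_p\subset L_m$ for $m>p\ge l$. In particular, $V_n(L_m)$ increases to some $a>0$. Any two accumulation points of $(L_m)$ have volume $a$, and both contain $\lim_m\di_{p+1,m}L_p$, whose volume is at least $V_n(L_p)$. Letting $p\to\infty$, we see that their intersection has volume $a$, so they are equal.
\end{proof}

\section{Sequences near a finite set}

\begin{thm}\label{l2}
Let $(H_m)$ and $(H'_m)$ be sequences in $\cG(n,i)$ with $\sum_md(H_m,H'_m)^2<\infty$. If one is stable for a given type, so is the other.

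In particular, if $\cF\subset\cG(n,i)$ is finite and $\sum_md(H_m,\cF)^2<\infty$, then for every admissible process $\di$ and every $K$ in its domain, $\di_{1,m}K$ converges. The limit is $G_U$-invariant for each accumulation point $U$ of $(H_m)$.
\end{thm}

\begin{proof}
On each $\cP_k$, the map $H\mapsto A_H$ is smooth, since $A_{gH}=gA_Hg^{-1}$, and hence Lipschitz. So the first statement follows from Lemma~\ref{pert}(ii). For the second, let $H_m'$ be a member of $\cF$ nearest to $H_m$ and apply Propositions~\ref{prager} and~\ref{transfer}(i).
\end{proof}

\begin{thm}\label{sharp}
Let $n\ge3$, and for the rotation type let $i\ge2$. Let $U\in\cG(n,i)$ and let $\ee_m\ge0$ satisfy $\sum_m\ee_m^2=\infty$. Then there is a sequence $(H_m)$ with $d(H_m,U)\le\ee_m$ that is not stable. Hence, for every regular process, $\di_{l,m}K$ diverges for some $l$ and some $K\in\cK^n_n$.
\end{thm}

\begin{proof}
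We may assume that $\ee_m\le1$. Let $M$ be the set of even or of odd positive integers, chosen so that $\sum_{m\in M}\ee_m^2=\infty$, and let
$$\eta_m=\Big(2+\sum_{j\in M,\,j\le m}\ee_j^2\Big)^{-1}.$$
By the Abel-Dini theorem, $\sum_{m\in M}\ee_m^2\eta_m=\infty$ and $\sum_{m\in M}\ee_m^2\eta_m^2<\infty$.

Suppose that $i\ge2$. Fix an oriented plane $Z\subset U$ and a unit vector $x_0\in Z$. We define $H_m$ and $x_m=P_{H_m}x_{m-1}$ inductively, taking $H_m=U$ for $m\notin M$. Let $m\in M$ and $x_{m-1}=re$, where $r>0$ and $e,e'$ is a positive orthonormal basis of $Z$. Put $z=\eta_me-(1-\eta_m^2)^{1/2}e'$. Let $H_m$ be spanned by $U\cap z^\perp$ and $(1-\ee_m^2)^{1/2}z+\ee_mu$, where $u\in U^\perp$ is a unit vector. Then $d(H_m,U)=\ee_m$ and
$$x_{m+1}=x_{m-1}-\ee_m^2(x_{m-1}\cdot z)z=r\left((1-\ee_m^2\eta_m^2)e+\ee_m^2\eta_m(1-\eta_m^2)^{1/2}e'\right)\in Z.$$
In these two steps the norm is multiplied by at least $1-\ee_m^2\eta_m^2$, and the vector turns in the positive sense by an angle comparable to $\ee_m^2\eta_m$. So the norms stay away from zero, while the angles tend to zero and have infinite sum. Thus $(x_m)$ diverges, and so does the sequence of quadratic forms $q_m(y)=(x_m\cdot y)^2$.

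For the reflection type with $i=1$, apply this construction to $U^\perp$ and let $H_m$ be the orthogonal complements of the subspaces obtained. Since $R_{H^\perp}=-R_H$,
$$A_{H_m}q_{m-1}(y)=q_m(y)+((x_{m-1}-x_m)\cdot y)^2.$$
By \eqref{pyth} and Lemma~\ref{pert}(i), stability would force $(q_m)$ to converge. The last assertion follows from Proposition~\ref{transfer}(ii).
\end{proof}

In the excluded case, the rotation type with $i=1$ (which includes $n=2$), it is enough that $d(H_m,\cF)\to0$; see Corollary~\ref{lines}.

\section{Klain's theorem for arbitrary sets of subspaces}

Fix a type. We call $\cF\subset\cG(n,i)$ a \emph{Klain set} if every sequence from $\cF$ is stable. By Proposition~\ref{transfer}, this holds if, for one regular process, the successive symmetrals of all convex bodies converge along all sequences from $\cF$. In turn, it implies the conclusion of Klain's theorem for every admissible process.

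From now on, drift refers to the projections $A_H$, $H\in\cF$. By Lemma~\ref{drift}, $\cF$ is a Klain set if and only if no homogeneous polynomial drifts. The semigroup $\Sigma$ does not change when $\cF$ is replaced by its closure, so in proofs \emph{we may and do assume that $\cF$ is closed}.

\begin{thm}\label{main}
Let $\cF\subset\cG(n,i)$ be arbitrary. Let $\di$ be a regular process of rotation type, or of reflection type with $i\in\{1,n-1\}$. The following statements are equivalent.

\noindent{\rm(i)} $\cF$ is a Klain set. That is, for every admissible process of the same type as $\di$ and every sequence $(H_m)$ from $\cF$, the successive symmetrals of every set in its domain converge to a set that is $G_U$-invariant for each accumulation point $U$ of $(H_m)$.

\noindent{\rm(ii)} The successive $\di$-symmetrals of every $o$-symmetric ellipsoid converge along every sequence from $\cF$.

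\noindent{\rm(iii)} For every sequence $(H_m)$ from $\cF$, $A_{H_m}\cdots A_{H_1}$ converges on $\cP_2$.

For the rotation type with $n\le3$ or $i=1$, they are also equivalent to the following.

\noindent{\rm(iv)} For every sequence $(H_m)$ from $\cF$, $P_{H_m}\cdots P_{H_1}$ converges.
\end{thm}

We first show that a drifting polynomial is moved by a chain of small rotations, which carries other polynomials along with it. Nearest points on an orbit are also used to construct rotations in \cite[Section~3]{U3}. The additional point here is (c), which rests on a second-order estimate.

\begin{lem}\label{frames}
Suppose that $f\in\cP_k$ drifts to $f'$, and let $S=\{g\in O(n):gf=f\}$. There are $H_1,\dots,H_N\in\cF$ and $g_0=I,g_1,\dots,g_N\in O(n)$, depending on a parameter $\nu\to\infty$, with the following properties.

\noindent{\rm(a)} $g_j^{-1}G_{H_j}g_j\subset S$ for $j\ge1$.

\noindent{\rm(b)} $\max_j\|g_j-g_{j-1}\|\to0$ and $g_Nf\to f'$.

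\noindent{\rm(c)} Let $C'$ be the trace of blocks of consecutive $g_j$, and let $z\in\cP_l$ be such that $g_jz$ is $G_{H_j}$-invariant for all $j\geq1$ in these blocks. If no element of $\cP_l$ drifts, then $g\mapsto gz$ is constant on $C'$.
\end{lem}

\begin{proof}
Choose $H_1,\dots,H_N$ so that, with $A_j=A_{H_j}$, $f_0=f$, and $f_j=A_jf_{j-1}$, we have $f_N\to f'$. Let $\delta_j=\|f_j-f_{j-1}\|$. By \eqref{pyth}, $\eta=\sum_j\delta_j^2\to0$. Each $f_j$ is an average $\int gf\,d\mu(g)$ with respect to a probability measure on $O(n)$, and
$$\int\|gf-f_j\|^2d\mu(g)=\|f\|^2-\|f_j\|^2\le\eta.$$
So $f_j$ is within $\sqrt\eta$ of the orbit ${\mathcal O}=O(n)f$, a compact submanifold of $\cP_k$. On a small tubular neighborhood of ${\mathcal O}$, the nearest point map $\pi$ commutes with $O(n)$ and has bounded first and second derivatives. We take $\nu$ large. The implied constants below do not depend on $j$ or $\nu$.

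Let $y_j=\pi(f_j)$. Since $G_{H_j}$ fixes $f_j$, it fixes $y_j$ and commutes with the derivative $D\pi(f_j)$. Also $A_j(f_{j-1}-f_j)=0$. Taylor's formula therefore gives
\begin{equation}\label{second}
y_{j-1}-y_j=O(\delta_j),\qquad A_j(y_{j-1}-y_j)=O(\delta_j^2).
\end{equation}

For $y\in{\mathcal O}$, let ${\mathfrak m}_y$ be the orthogonal complement in $\mathfrak{so}(n)$, for the trace inner product, of the Lie algebra of the stabilizer of $y$. The map $\xi\mapsto e^\xi y$ from ${\mathfrak m}_y$ to ${\mathcal O}$ is a diffeomorphism near $0$, and $\|\xi\|=O(\|\xi y\|)$ on ${\mathfrak m}_y$. By homogeneity, both statements are uniform in $y$. So $y_{j-1}=e^{-\xi_j}y_j$ with $\xi_j\in{\mathfrak m}_{y_j}$ and $\xi_j=O(\delta_j)$. Let
$$\overline\xi_j=\int_{G_{H_j}}g\xi_jg^{-1}\,dg.$$
As $G_{H_j}$ fixes $y_j$, we have $\overline\xi_j\in{\mathfrak m}_{y_j}$. For any $G_{H_j}$-invariant $w\in\cP_l$,
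\begin{equation}\label{expand}
A_je^{-\xi_j}w=w-\overline\xi_jw+O(\delta_j^2\|w\|).
\end{equation}
Taking $l=k$ and $w=y_j$ and using \eqref{second}, we get $\overline\xi_jy_j=O(\delta_j^2)$, and hence $\overline\xi_j=O(\delta_j^2)$.

Define $g_j=e^{\xi_j}g_{j-1}$. Then $g_jf=y_j$, which gives (a) and (b). In the situation of (c), \eqref{expand} with $w=g_jz$ shows that $A_jg_{j-1}z=g_jz+O(\delta_j^2)$. For indices $a<b$ in a block it follows that
$$A_b\cdots A_{a+1}g_az=g_bz+O(\eta).$$
Thus if $g,g'\in C'$ and $gz\ne g'z$, one of these two polynomials drifts to the other.
\end{proof}

\begin{cor}\label{square}
If an element of $\cP_k$ drifts, so does an element of $\cP_{2k}$. For the reflection type, $\cF$ is a Klain set if and only if $\cF^\perp=\{H^\perp:H\in\cF\}$ is one.
\end{cor}

\begin{proof}
Let $f$ drift to $f'$ and let $C$ be the trace of the $g_j$ in Lemma~\ref{frames}. If nothing in $\cP_{2k}$ drifts, then (a) and (c) give $(gf)^2=f^2$, so $gf=\pm f$, for all $g\in C$. Since $C$ is connected and contains $I$, we have $gf=f$ on $C$, contrary to (b). The second statement follows, because for the reflection type $A_H=A_{H^\perp}$ on polynomials of even degree.
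\end{proof}

If $i=n-1$, let $\cN$ be the compact set of all unit normals to members of $\cF$. It is totally disconnected if and only if $\cF$ is. If $i<n-1$, let $\cN=\emptyset$.

\begin{lem}\label{normals}
If $\cN$ contains a continuum, then some vector in $\R^n$ drifts.
\end{lem}

\begin{proof}
Choose a continuum $\Gamma\subset\cN$ whose linear hull $Y$ has the least possible dimension $d\ge2$. Take linearly independent $u_1,\dots,u_{d-2}\in\Gamma$, and let $Z$ be the plane in $Y$ orthogonal to them. There is a subcontinuum $\Gamma'\subset\Gamma$ on which $P_Zu\ne o$. The direction of $P_Zu$ is not constant on $\Gamma'$, by the minimality of $d$, so these directions fill an arc. Hence there is an arc of unit vectors $x\in Z$ for each of which
$$\R x+Y^\perp=u_1^\perp\cap\dots\cap u_{d-2}^\perp\cap u^\perp$$
with some $u\in\Gamma'$. The projections on these subspaces lie in $\Sigma$ by Proposition~\ref{prager}, and $(*)$ applies.
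\end{proof}

We also need a theorem of Eaton and Perlman \cite{EP}: \emph{an infinite subgroup of an orthogonal group that acts irreducibly and is generated by reflections in hyperplanes is dense.}

\begin{proof}[Proof of Theorem~\ref{main}]
Proposition~\ref{transfer} gives (i)$\Rightarrow$(ii)$\Rightarrow$(iii), and (i)$\Rightarrow$(iv) is trivial. We prove (iii)$\Rightarrow$(i). For the reflection type, neither statement changes when $\cF$ is replaced by $\cF^\perp$, by Corollary~\ref{square}, so it suffices to treat the rotation type. By (iii) and Corollary~\ref{square}, nothing in $\cP_2$ or $\cP_1$ drifts. By Lemma~\ref{normals}, $\cN$ is totally disconnected. Suppose that $f\in\cP_k$ drifts. Take $S$, $H_j$, and $g_j$ from Lemma~\ref{frames}, and let $C$ be the trace of the $g_j$.

\emph{Step 1: The reflections in $S$.} Let $\cR=\{u\in S^{n-1}:R_{u^\perp}\in S\}$. Split $\cR$ into the classes of the equivalence relation generated by nonorthogonality. The classes span mutually orthogonal subspaces. The reflections from one class generate a group acting irreducibly on its span, since a subspace invariant under $R_{u^\perp}$ either contains $u$ or is orthogonal to $u$. By the Eaton-Perlman theorem, either the class is finite or the closed group $S$ contains the full orthogonal group of its span.

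Thus $\cR$ is the union of a finite set $\cR_0$ and the unit spheres of subspaces $X_1,\dots,X_s$, $s\geq0$, of dimension at least two, where $\lin\cR_0,X_1,\dots,X_s$ are mutually orthogonal. Moreover,
$$W=O(X_1)\times\dots\times O(X_s)\subset S,$$
where $W$ acts as the identity on $(X_1+\dots+X_s)^\perp$. By (a), the unit sphere of $g_j^{-1}H_j^\perp$ lies in $\cR$. This sphere is connected or consists of two antipodal points. So for each $j\ge1$, either
\begin{equation}\label{alt}
\begin{gathered}
g_j^{-1}G_{H_j}g_j\subset W,\quad\text{or}\\
g_j^{-1}G_{H_j}g_j=\{I,R_{\alpha^\perp}\}\ \text{ for some $\alpha\in\cR_0$ with $g_j\alpha\in\cN$}.
\end{gathered}
\end{equation}

\emph{Step 2: Localization.} For $g\in O(n)$, let
$$Y(g)=\lin\{\alpha\in\cR_0:g\alpha\in\cN\}.$$
Choose $g^*\in C$ so that $Y=Y(g^*)$ has the least possible dimension, and let $\rho(g)$ be the distance from $g$ to $g^*W$. Since $\cN$ is closed, $\cR_0$ is finite, and $W$ fixes each point of $\cR_0$, there is an $r>0$ such that $Y(g)\subset Y$ whenever $\rho(g)\le r$. The map $g\mapsto gf$ is constant on $g^*W$ but, by (b), not on $C$. So we may assume that $r<\max_C\rho$.

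Localizing at $g^*$, we obtain blocks on which $\rho\le r$, whose trace $C'\subset C$ contains $g^*$ and a point where $\rho=r$. By minimality, $Y(g)=Y$ for all $g\in C'$. We shall reach a contradiction by proving that $C'\subset g^*W$.

\emph{Step 3: Rigidity.} Write $\R^n=Y\oplus Z\oplus X_1\oplus\dots\oplus X_s$, an orthogonal sum.

For each $g\in C'$, some basis of $Y$ drawn from $\cR_0$ is mapped by $g$ into $\cN$. For a fixed basis, the linear maps $Y\to\R^n$ with this property form a set homeomorphic to $\cN^{\dim Y}$. There are finitely many such bases. The restrictions to $Y$ of the members of $C'$ therefore form a connected subset of a finite union of compact totally disconnected sets. Hence $g=g^*$ on $Y$ for all $g\in C'$.

Each $z\in Z$ is fixed by $W$ and by $R_{\alpha^\perp}$ for $\alpha\in Y$. On our blocks, the vector $\alpha$ in \eqref{alt} lies in $Y(g_j)\subset Y$, so $g_jz$ is $G_{H_j}$-invariant. By (c), $g=g^*$ on $Z$ for all $g\in C'$.

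In the same way, (c) applies to the quadratic form $\|P_{X_b}x\|^2$, which is invariant under both groups in \eqref{alt}. It shows that $gX_b=g^*X_b$ for all $g\in C'$ and $b=1,\dots,s$. These three facts mean that $C'\subset g^*W$, the desired contradiction.

It remains to prove (iv)$\Rightarrow$(i) in the stated cases. Under (iv) no vector drifts, and the argument above used more than this only to show that $gX_b=g^*X_b$. If $s\le1$, that follows from $g=g^*$ on $Y+Z$. Clearly $s\le1$ when $n\le3$. If $i=1$ and $n\ge3$, then \eqref{alt} forces $\dim X_b\ge n-1$ for some $b$, so $s=1$.
\end{proof}

The restriction on $i$ for the reflection type cannot be removed.

\begin{ex}\label{ex8}
There is a countable compact set $\cF\subset\cG(8,4)$ that is not a Klain set for the reflection type, although the successive fiber symmetrals of every $o$-symmetric ellipsoid converge along every sequence from $\cF$.

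Identify $\R^8$ with the space of complex binary cubics. The usual representation of $SU(2)\cong Sp(1)$ on this space is quaternionic. It therefore commutes with another copy of the unit quaternions $Sp(1)$, containing the complex scalars of modulus one. Taking that copy as the first factor, we have an orthogonal action of $Sp(1)\times Sp(1)$ with complexification $\C^2\otimes{\rm Sym}^3\C^2$. Let $\cH_l$ be the space of spherical harmonics of degree $l$ on the imaginary quaternions. The Clebsch-Gordan rule gives
\begin{equation}\label{CG}
\cP_2\cong(\cH_1\otimes\cH_1)\oplus(\cH_1\otimes\cH_3)\oplus(\cH_0\otimes\cH_2)\oplus(\cH_0\otimes\cH_0).
\end{equation}
The discriminant of a cubic is a quartic that is invariant under the second factor and has the highest possible weight, $4$, under the first. So $\cP_4$ contains $\cH_2\otimes\cH_0$.

The element $({\bf k},{\bf k})$ acts as an involution conjugate to its negative, that is, as $R_U$ for some $U\in\cG(8,4)$. Let $e(t)=\cos t\,{\bf i}+\sin t\,{\bf j}$, and let $\phi$ be a continuous map of the Cantor set $D\subset[0,1]$ onto $[0,1]$. For $s\in D$, the Lie algebra element
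$$\xi(s)=\big(e(\phi(s)),\sqrt2\,e(s)\big)$$
anticommutes with $R_U$. Let $(s_k)_{k\ge0}$ be dense in $D$, let $\ee_0=0$ and $\ee_k=1/k!$ for $k\ge1$, and let $\cF$ consist of the subspaces $U_k=\exp(\ee_k\xi(s_k))U$, $k\ge0$. Note that $R_{U_k}R_U=\exp(2\ee_k\xi(s_k))$.

On $\cH_l\otimes\cH_{l'}$ the eigenvalues of $\xi(s)$ are $2\sqrt{-1}(p+\sqrt2q)$, for integers $|p|\le l$ and $|q|\le l'$. Its kernel is the line spanned by the product of the zonal harmonics with axes $e(\phi(s))$ and $e(s)$. Since $\pi$ is transcendental, this line is also the fixed space of $\exp(2\ee_k\xi(s))$ for $k\ge1$. In $\cH_2\otimes\cH_0$, the ranges of $A_U$ and $A_{U_k}$ therefore meet in the line of zonal harmonics with axis $e(\phi(s_k))$. These lines are dense in a smooth arc of lines, so an element of $\cP_4$ drifts, by Proposition~\ref{prager} and $(*)$.

Now let $E$ be one of the first three summands in \eqref{CG}, and let $E_k$ be the range of $A_{U_k}$ in $E$. Here the kernel of $\xi(s)$ determines $s$, so the unit vectors in these kernels form a compact totally disconnected set $\Delta$. Suppose that a unit vector in $E$ drifts, via sequences $v_j=A_{U_{k(j)}}v_{j-1}$, where we may assume that $k(j)\ne k(j-1)$. Their trace is a continuum $\Gamma$. It lies in $E_0$, since otherwise, localizing at a point outside $E_0$, we would get drift for a finite set of projections. Choose $z\in\Gamma\setminus\Delta$. Then $z\notin E_k$ for $k\geq1$. Localizing at $z$, we may assume that each $k(j)$ is either zero or as large as we please.

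Write $\zeta_j=\ee_{k(j)}\xi(s_{k(j)})$, $\tau_j=\max\{\ee_{k(j)},\ee_{k(j-1)}\}$, and $y_j=e^{-\zeta_j}v_j\in E_0$. Then $y_j=A_Ue^{-\zeta_j}e^{\zeta_{j-1}}y_{j-1}$. As each $\xi(s)$ maps $E_0$ into $E_0^\perp$,
$$y_j-y_{j-1}=O(\tau_j^2),\qquad\|v_j-v_{j-1}\|=\|(\zeta_j-\zeta_{j-1})y_{j-1}\|+O(\tau_j^2)\ge c\tau_j,$$
with $c>0$. The inequality holds because $y_{j-1}$ is near $z$, $\min_s\|\xi(s)z\|>0$, and $\ee_{k+1}/\ee_k\to0$. By \eqref{pyth}, $\sum_j\tau_j^2\to0$. So the diameters of the blocks tend to zero, a contradiction.

Thus every sequence from $\cF$ is stable on $\cP_2$. Finally, $F_H$ acts on an $o$-symmetric ellipsoid as a shear, so the squared support functions $q_m$ of its successive fiber symmetrals are quadratic forms. By \eqref{incl} and Jensen's inequality, $q_m\le A_{H_m}q_{m-1}$. As in case (A) of Proposition~\ref{transfer}, $(q_m)$ converges.\qed
\end{ex}

\section{Klain sets in two and three dimensions}

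Suppose that a unit vector in $\R^n$ drifts, via sequences $v_j=P_{H_j}v_{j-1}$. By \eqref{pyth}, $\sum_j\|v_j-v_{j-1}\|^2\to0$. So the sequences $(v_1,\dots,v_N)$ have as trace a continuum $\Gamma\subset S^{n-1}$, each point of which lies in a member of the closed set $\cF$. If $i=1$, it follows that $\cF$ contains a continuum. Theorem~\ref{main}(iv) now yields the following result.

\begin{cor}\label{lines}
For the rotation type, every subset of $\cG(n,1)$ with totally disconnected closure is a Klain set. In particular, a sequence of lines with finitely many accumulation points is stable.
\end{cor}

The next lemma is a version of Sard's theorem in the borderline case; cf.~\cite{Bates}.

\begin{lem}\label{sard}
Any two points of a continuum $\Gamma\subset S^2$ are joined by chains $x_0,\dots,x_N$ in $\Gamma$ with $\sum_j\|x_j-x_{j-1}\|^2$ arbitrarily small.
\end{lem}

\begin{proof}
Fix $x_0\in\Gamma$ and let $\psi(x)$ be the infimum of these sums over chains from $x_0$ to $x$. Then $|\psi(x)-\psi(y)|\le\|x-y\|^2$, so $\psi$ maps sets of area zero to sets of length zero. Fix $N$ and let $x$ be a density point of $\Gamma$. For small $r$, every point of the cap $\{y\in S^2:\|y-x\|\le r\}$ is within $r/N$ of $\Gamma$. Each $y\in\Gamma$ in the cap is then joined to $x$ by $N$ steps in $\Gamma$ of length at most $4r/N$, so $|\psi(y)-\psi(x)|\le16r^2/N$. By Vitali's covering theorem, disjoint caps of this kind cover almost all of $\Gamma$. Their radii satisfy $\sum r^2\le4$, so $\psi(\Gamma)$ has length at most $128/N$. As $N$ is arbitrary and $\psi(\Gamma)$ is an interval containing $0$, we have $\psi=0$.
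\end{proof}

For $\cF\subset\cG(3,2)$, let $\cV(\cF)$ be the closure in $\cG(3,1)$ of $\{H\cap H':H,H'\in\cF,\ H\ne H'\}$. It does not change when $\cF$ is replaced by its closure.

\begin{thm}\label{low}
{\rm(i)} A set $\cF\subset\cG(2,1)$ is a Klain set if and only if it is nowhere dense.

\noindent{\rm(ii)} A set $\cF\subset\cG(3,2)$ is a Klain set if and only if its closure and $\cV(\cF)$ are both totally disconnected.

\noindent{\rm(iii)} A set $\cF\subset\cG(3,1)$ is a Klain set for the rotation type if and only if its closure is totally disconnected, and for the reflection type if and only if $\cF^\perp$ satisfies the condition in {\rm(ii)}.
\end{thm}

\begin{proof}
Part (i) follows from Lemma~\ref{normals} and Corollary~\ref{lines}. If $\Sigma$ contains the projections on a continuum of lines in $\R^3$, then a vector drifts, by Lemma~\ref{sard} and $(*)$. With Corollary~\ref{lines}, this proves (iii) for the rotation type. With Proposition~\ref{prager} and Lemma~\ref{normals}, it proves necessity in (ii). The rest of (iii) follows from (ii) and Corollary~\ref{square}.

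For sufficiency in (ii), let $\cF$ and $\cV(\cF)$ be totally disconnected, with $\cF$ closed. By Theorem~\ref{main}, we must show that no unit vector drifts. Suppose that one does, and take $v_j$, $H_j$, and $\Gamma$ as at the start of this section. Some point of $\Gamma$ spans a line not in $\cV(\cF)$, and so lies in exactly one $H\in\cF$. Choose orthonormal coordinates in which this point is $e_1$ and $H=e_3^\perp$.

Planes near $H$ have the form $H(a,b)=\{x_3=ax_1+bx_2\}$. If $b\ne b'$, the line $H(a,b)\cap H(a',b')$ is spanned by $(1,-\tau,a-b\tau)$, where $\tau=(a-a')/(b-b')$. Since $\R e_1\notin\cV(\cF)$, there are a compact neighborhood $\cF_0$ of $H$ in $\cF$ and a constant $\lambda$ such that
$$|b-b'|\le\lambda|a-a'|\quad\text{whenever }H(a,b),H(a',b')\in\cF_0.$$
Hence $\cF_0=\{H(a,\beta(a)):a\in D\}$, where $\beta:\R\to\R$ is $\lambda$-Lipschitz and $D$ is compact and totally disconnected.

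By compactness, all members of $\cF$ passing close enough to $e_1$ belong to $\cF_0$. Localize at $e_1$ so that on the blocks $H_j=H(a_j,\beta(a_j))\in\cF_0$ and each $v_j$ lies in $\{x_1-\lambda|x_2|\ge1/2\}$. If $v_{j-1}=(x_1,x_2,x_3)\in H_{j-1}$, its distance from $H_j$ is
$$\|v_j-v_{j-1}\|=\frac{|(a_j-a_{j-1})x_1+(\beta(a_j)-\beta(a_{j-1}))x_2|}{(1+a_j^2+\beta(a_j)^2)^{1/2}}\ge c\,|a_j-a_{j-1}|,$$
with $c>0$. So $\sum_j(a_j-a_{j-1})^2\to0$. The trace of the $a_j$ is a connected subset of $D$ containing $0$, and therefore $\max_j|a_j|\to0$.

Apply Lemma~\ref{transport} to the projections on $H(a,\beta(a))$, and let $y_j=T(a_j)^{-1}v_j\in H$. The lemma gives $y_j-y_{j-1}=O((a_j-a_{j-1})^2)$, so the diameter of the set of $y_j$ tends to zero. As $T(a_j)\to I$ uniformly, the diameters of the blocks of $v_j$ tend to zero too. This contradicts the fact that their trace has more than one point.
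\end{proof}

For example, the planes through a fixed line whose angles form a Cantor set, even one of positive measure, make up a Klain set. On the other hand, if $H_k\to U$ and the lines $H_k\cap U$ are dense among the lines in $U$, then $\{U,H_1,H_2,\dots\}$ is not a Klain set, however fast the convergence.

The conditions in Theorem~\ref{low} are preserved by invertible linear maps. In $\R^4$ the property of being a Klain set of hyperplanes is not.

\begin{ex}\label{ex4}
Let $D=\{j/(k2^k):k\ge1,\ 0\le j\le k\}$, a countable compact set. For a unit vector $v\in\lin\{e_1,e_3\}$, let
$$u(s)=\cos s\,e_1+\sin s\,e_2,\qquad w(t)=\cos t\,v+\sin t\,e_4,$$
and let $\cF_v=\{u(s)^\perp,w(t)^\perp:s,t\in D\}$. If $v=e_3$, each $A_H$ acts either on the variables $x_1,x_2$ or on the variables $x_3,x_4$. Applying Theorem~\ref{low}(i) to the two factors of a monomial, we see that $\cF_{e_3}$ is a Klain set.

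Now let $v=(e_1+e_3)/\sqrt2$, so that $\cF_v$ is a linear image of $\cF_{e_3}$. Let $Q(s,t)$ be the projection on $u(s)^\perp\cap w(t)^\perp$, which lies in $\Sigma$ for $s,t\in D$. The range of $Q(0,0)$ is $X=\lin\{e_2,e_4\}$. If $u^*,w^*$ is the basis of $X^\perp$ dual to $e_1,v$, then at $(0,0)$ we have $(\partial_sQ)x=-x_2u^*$ and $(\partial_tQ)x=-x_4w^*$ for $x\in X$. Hence the curvature $\Omega=\partial_sQ\,\partial_tQ-\partial_tQ\,\partial_sQ$ of the parallel transport satisfies $\Omega e_4\cdot e_2=u^*\cdot w^*=-\sqrt2$. Transport around the boundary of $[0,r]^2$ therefore rotates $X$ by the angle $\sqrt2r^2+O(r^3)$.

For $r=2^{-k}$, traverse this boundary in $4k$ steps of length $r/k$. By Lemma~\ref{transport}, the product of the corresponding projections is within $O(r^2/k)$ of that rotation on $X$. As $k\to\infty$, its $4^k$th power tends on $X$ to a rotation by the angle $\sqrt2$. So $e_2$ drifts and $\cF_v$ is not a Klain set.\qed
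\end{ex}

\section{Processes for which convergence fails}\label{counter}

The examples here work for all $n$ and $i$. In the first two, $\R^2$ is regarded as a subspace of $\R^n$, and $Z$ is an $(i-1)$-dimensional subspace orthogonal to it.

\begin{ex}
Klain's theorem is false for the fiber symmetrization \eqref{fiber} of compact sets, which answers the remaining part of \cite[Problem~8.3]{BGG}. (On nonconvex sets, \eqref{fiber} differs from Steiner symmetrization even if $i=n-1$.)

Let $K=\{p_0,p_1,p_2\}$ consist of unit vectors in $\R^2$ with mutual inner products $-1/2$. Let $q_m=p_1$ for odd $m$ and $q_m=p_2$ for even $m$, and let $H_m=\R q_m+Z$. Then
$$F_{1,m}K=K\cup\{(-1/2)^kq_m:1\le k\le m\}.$$
Indeed, suppose that this holds for $m-1$. The inner products of the points of that set with $q_m$ are $1,-1/2,-1/2$ and $(-1/2)^k$, $2\le k\le m$. The two points with inner product $-1/2$ are reflections of each other in $H_m$, and they yield themselves and their midpoint $-q_m/2$. Every other point is alone in its fiber and is replaced by its projection on $H_m$. This proves the formula, which shows that the odd and even terms have different limits.\qed
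\end{ex}

\begin{ex}
There is a continuous, monotonic process on $\cK^n_n$, invariant on $H$-symmetric sets, for which Klain's theorem is false. Define
$$D=\conv(K\cup R_HK)\cap(H+\tfrac12B^n),\quad\widehat K=\conv(K\cup D),\quad\di_HK=\widehat K\cap R_H\widehat K.$$
Monotonicity and invariance on $H$-symmetric sets are clear. In both intersections the two convex sets have a common interior point, so $\di_H$ is continuous and $\di_HK\in\cK^n_n$.

Let $\pi/12<\theta<\pi/6$, let $p,p'\in\R^2$ be unit vectors at an angle $\theta$, and let $U_1=\R p'+Z$ and $U_2=\R p+Z$. Put $q=R_{U_1}p$ and $q'=R_{U_2}q$. The distance from $q$ to $U_1$ is $\sin\theta<1/2$, and the distance from $q$ or $q'$ to $U_2$ is $\sin2\theta>1/2$. For $X\subset\{p,q,q'\}$, let $K_X=\conv(B^n\cup(1+\ee)X)$. If $\ee>0$ is small, $K_X$ is the union of $B^n$ and disjoint small caps at the points of $X$.

For $H=U_1$ and $K=K_{\{p\}}$, the set $D$ contains $(1+\ee)q$, so $\di_{U_1}K_{\{p\}}=K_{\{p,q\}}$. For $H=U_2$ and $K=K_{\{p,q\}}$, we have $D\subset K_{\{p\}}$, so
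$$\di_{U_2}K_{\{p,q\}}=K_{\{p,q\}}\cap K_{\{p,q'\}}=K_{\{p\}}.$$
Along $U_1,U_2,U_1,\dots$ the symmetrals thus alternate between two bodies. If $n=2$ and $\theta/\pi$ is irrational, this sequence is Minkowski-universal \cite[Theorem~6.1]{BGG}. Hence invariance under translations orthogonal to $H$ of $H$-symmetric sets can be omitted neither from \cite[Theorem~5.7]{BGG} nor from \cite[Proposition~6.3]{BGG}. This answers the remaining questions raised in \cite[Problem~8.1]{BGG} and the remarks following it.\qed
\end{ex}

\begin{ex}
Problem~8.2 of \cite{BGG} concerns monotonic processes on ${\mathcal C}^n$ that have bounded sequences of symmetrals, map convex bodies to convex bodies, and preserve a continuous strictly increasing set function on $\cK^n_n$. It asks whether a sequence that is universal for convex bodies must be universal for compact sets. The answer is negative.

For $K\in{\mathcal C}^n$, let $\di_HK$ be the closure of the union of $P_HK$, the sets $S_HL$ for all convex bodies $L\subset K$, and all spheres $rS^{n-1}$ contained in $K$. This process is monotonic and agrees with $S_H$ on $\cK^n_n$. So it satisfies the hypotheses, and every Steiner- or Schwarz-universal sequence is universal for it on convex bodies. But for any sequence, $\di_{1,m}S^{n-1}=S^{n-1}\cup(B^n\cap H_m)$, and these sets do not converge to a ball.\qed
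\end{ex}

\section{Open problems}

\begin{prob}
For Steiner symmetrization with $n\ge4$, is condition {\rm(iv)} of Theorem~\ref{main} equivalent to the others?
\end{prob}

Since $S_H(B^n+x)=B^n+P_Hx$, this asks whether it is enough to test Klain's theorem on balls.

\begin{prob}
For the reflection type with $2\le i\le n-2$, is there a $k$, depending only on $n$, such that $\cF$ is a Klain set whenever no polynomial of degree at most $k$ drifts?
\end{prob}

By Example~\ref{ex8}, $k=2$ does not suffice when $n=8$.

\end{document}
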